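\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{rem}[dfn]{Remark}
\newtheorem{prop}[dfn]{Proposition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\RHom}{\mathbf{R}\mathrm{Hom}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\hcat}{h_{\mathrm{cat}}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}
\title{A ONE-STEP COMPUTATION OF ENTROPY OF SPHERICAL TWISTS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ouchi's formula for the categorical entropy of a spherical twist. Once many copies of the spherical object are added to a generator, the sharp upper bound can be read off from a single application of the twist.

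The appendix shows that the formula remains true without Ouchi's hypothesis on the orthogonal complement of the spherical object.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Motivation and Results}
Topological entropy records how fast the iterates of a continuous map become complicated. Its counterpart for an exact endofunctor $\Phi$ of a triangulated category is a function $h_t(\Phi)$ of $t\in\RR$, due to Dimitrov, Haiden, Katzarkov and Kontsevich \cite{DHKK}. Put $\hcat:=h_0$. Guided by the Gromov--Yomdin theorem, Kikuta and Takahashi \cite{KT} conjectured that, for derived autoequivalences of smooth complex projective varieties, $\hcat$ is the logarithm of the spectral radius on the numerical Grothendieck group. The conjecture fails in general \cite{Fan1}, \cite{Ouc}. It holds for spherical twists, as a consequence of the main theorem of \cite{Ouc}.

\begin{thm}[{\cite[Theorems 1.4 and 3.1]{Ouc}}]\label{mainintr}
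Let $\E$ be a $d$-spherical object in the perfect derived category $\D$ of a smooth proper dg algebra, and let $T_\E$ be its twist.
\begin{itemize}
\item[(1)] If $t\leq 0$, then $h_t(T_\E)=(1-d)t$. Thus $\hcat(T_\E)=0$.
\item[(2)] If $t>0$, and either $d=1$ or ${}^\perp\E\neq 0$, then $h_t(T_\E)=0$.
\end{itemize}
\end{thm}

The purpose of this paper is to simplify the proof. Most of the work in \cite{Ouc} goes into the upper bound. There one forms the tower $G\to T_\E G\to\cdots\to T_\E^nG$ on a generator $G$, identifies all of its cones, adds up their contributions, and estimates the sum in cases according to $d$ and the sign of $t$. This tower also occurs in Ikeda's earlier computation for quivers \cite{Ike}. The later treatments of $\mathbb{P}$-twists \cite{Fan2}, polynomial entropy \cite[Lemma 6.12]{FFO} and spherical functors \cite[Theorem 1.6]{Kim} adapt Ouchi's argument.

We change the generator instead. Measured against $G\oplus\E^{\oplus N}$, one application of $T_\E$ enlarges every object by a factor of at most
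\[\max\{1,\ e^{(1-d)t}+c/N\},\]
where $c$ does not depend on $N$. The upper bound follows for all $d$ and $t$ at once, with no tower, no sum to estimate and no cases. For the lower bounds we keep Ouchi's idea of adding to the generator an object on which $T_\E$ acts as a shift. The only theorem on entropy that we quote is the general formula of \cite{DHKK} in terms of Ext groups, on which \cite{Ouc} also relies.

In the appendix, which the proof of Theorem \ref{mainintr} does not use, we remove the hypothesis in (2).

\begin{thm}\label{uncond}
For $\D$ and $\E$ as in Theorem \ref{mainintr}, with no condition on ${}^\perp\E$,
\[h_t(T_\E)=\max\{0,(1-d)t\}\qquad(t\in\RR).\]
\end{thm}

Derived categories of smooth projective varieties are of this form \cite[Lemma 3.27]{TV}, so we obtain the following.

\begin{cor}\label{variety}
Let $X$ be a smooth projective variety of dimension $d\geq1$. Every spherical object $\E\in D^b(X)$ satisfies $h_t(T_\E)=\max\{0,(1-d)t\}$.
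\end{cor}

For K3 surfaces of Picard number one, this is \cite[Corollary 1.5]{Ouc}, which rests on Bayer's construction of an object of ${}^\perp\E$ by wall-crossing. Wang \cite[Section 1]{Wan} reports that Fan has computed the shifting numbers of spherical twists on K3 surfaces without assuming ${}^\perp\E\neq0$. By \cite[Theorem 2.1.7]{FF}, that gives the K3 case of Corollary \ref{variety}. We do not know an earlier proof of Theorem \ref{uncond} in general.

\subsection{Notation and Convention}
We fix a field $k$ and write $(-)^*$ for the $k$-dual. The dg $k$-algebra $A$ is proper ($\dim H^*(A)<\infty$) and smooth ($A$ is perfect over $A^e:=A^{\mathrm{op}}\otimes_kA$), and $\D$ is the derived category of perfect right $A$-modules. Its Serre functor is $S(F)=\RHom_A(F,A)^*$. For $d\geq1$, an object $\E\in\D$ is $d$-spherical if
\[\RHom(\E,\E)\simeq k\oplus k[-d],\qquad S(\E)\simeq\E[d].\]
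The subcategory ${}^\perp\E$ consists of the objects $F$ with $\RHom(F,\E)=0$. By Serre duality, this condition is equivalent to $\RHom(\E,F)=0$.

\section{Preliminaries}
\subsection{Categorical entropy}
A split generator of $\D$ is an object that lies in no proper thick subcategory. The module $A$ is one, and the direct sum of a split generator with any object is again one.

\begin{dfn}
For $E,F\in\D$ and $t\in\RR$, put
\[\delta'_t(E,F):=\sum_{m\in\ZZ}\dim\Ext^m(E,F)\,e^{-mt}.\]
\end{dfn}

This is a finite sum, and $\delta'_t(E,F[m])=e^{mt}\delta'_t(E,F)$. In each variable, $\delta'_t$ is additive on direct sums and, by the long exact sequence, subadditive on exact triangles. The reader may take the following formula as the definition of $h_t$.

\begin{thm}[{\cite[Theorem 2.6]{DHKK}}]\label{ext}
Let $\Phi:\D\to\D$ be induced by a dg functor. For every split generator $G$ and every $t\in\RR$,
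\[h_t(\Phi)=\lim_{n\to\infty}\frac1n\log\delta'_t(G,\Phi^nG).\]
\end{thm}

\subsection{Spherical twists}
The twist $T_\E$ of Seidel and Thomas \cite{ST} is the cone of evaluation. Thus each $F\in\D$ lies in an exact triangle
\begin{equation}\label{tri}
F\to T_\E F\to\RHom(\E,F)\otimes\E[1].
\end{equation}
We need two standard isomorphisms:
\begin{equation}\label{shift}
T_\E\E\simeq\E[1-d],\qquad \RHom(\E,T_\E F)\simeq\RHom(\E,F)[1-d].
\end{equation}
To see them, let $V$ be $\E$ or $\RHom(\E,F)$ respectively. The left hand side is the cone of a map $V\otimes\RHom(\E,\E)=V\oplus V[-d]\to V$ which is the identity on the first summand. So it is $V[1-d]$.

\section{Computation of entropy of spherical twists}
Theorem \ref{mainintr} follows from the next statement, because its two bounds coincide when $t\leq0$ or $d=1$.

\begin{thm}\label{main}
For a $d$-spherical object $\E\in\D$ and $t\in\RR$,
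\[(1-d)t\leq h_t(T_\E)\leq\max\{0,(1-d)t\}.\]
If ${}^\perp\E\neq0$, then also $h_t(T_\E)\geq0$.
\end{thm}

\begin{proof}
Fix a split generator $G$, and put $q:=e^{(1-d)t}$ and $c:=\delta'_t(G,\E[1])$. By \eqref{tri} and \eqref{shift}, every $F\in\D$ satisfies
\begin{equation}\label{two}
\delta'_t(G,T_\E F)\leq\delta'_t(G,F)+c\,\delta'_t(\E,F),\qquad
\delta'_t(\E,T_\E F)=q\,\delta'_t(\E,F).
\end{equation}
Add $N\geq1$ times the second relation to the first. For the split generator $G_N:=G\oplus\E^{\oplus N}$, this gives
\[\delta'_t(G_N,T_\E F)\leq\max\{1,q+c/N\}\,\delta'_t(G_N,F).\]
As $F$ is arbitrary, Theorem \ref{ext} yields $h_t(T_\E)\leq\log\max\{1,q+c/N\}$. Letting $N\to\infty$ proves the upper bound.

Suppose that $F\neq0$ and $T_\E F\simeq F[m]$. The identity of $F$ then contributes $e^{nmt}$ to $\delta'_t(G\oplus F,T_\E^n(G\oplus F))$, so $h_t(T_\E)\geq mt$ by Theorem \ref{ext}. This applies to $F=\E$ with $m=1-d$ by \eqref{shift}, and to any nonzero $F\in{}^\perp\E$ with $m=0$ by \eqref{tri}.
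\end{proof}

\begin{rem}
{\rm The relations \eqref{two} also underlie the recursion in \cite{Ouc}. We read them as saying that $T_\E$ is dominated by the matrix $\left(\begin{smallmatrix}1&c\\0&q\end{smallmatrix}\right)$. Passing to $G_N$ imitates the classical rescaling of a basis that brings the norm of a triangular matrix close to its spectral radius \cite[Lemma 5.6.10]{HJ}. Unlike the proof in \cite{Ouc}, the argument does not use the theorem that $T_\E$ is an equivalence.}
\end{rem}

\appendix
\section{Entropy without orthogonal complements}
Theorem \ref{uncond} is the combination of Theorem \ref{main} and the following proposition.

\begin{prop}\label{nonneg}
Every $d$-spherical object $\E\in\D$ satisfies $h_t(T_\E)\geq0$ for all $t\in\RR$.
\end{prop}

We do not decide whether ${}^\perp\E$ is nonzero. We use the diagonal bimodule $A$ in place of an object of ${}^\perp\E$: it is orthogonal to the bimodule of the functor $\RHom(\E,-)\otimes\E$ in all degrees below $d$, and this is enough.

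Two earlier ideas enter. The exact sequence in Lemma \ref{nonzero} is an algebraic analogue of Seidel's sequence for the fixed point Floer cohomology of a Dehn twist \cite{Sei}. Bounding entropy from below by Hochschild (co)homology goes back, for $t=0$, to \cite{DHKK} and \cite[Theorem 2.10]{KO}. We prove the versions that we need.

\subsection{Proof}
We work in the derived category $D(A^e)$ of bimodules, and all tensor products are derived. Put $\E^\vee:=\RHom_A(\E,A)$ and $K:=\E^\vee\otimes_k\E$. Complete the evaluation map to an exact triangle
\begin{equation}\label{bimod}
K\to A\to M,
\end{equation}
so that $T_\E=-\otimes_AM$. Let $M_n$ be the $n$-th tensor power of $M$ over $A$, with $M_0=A$. As a right module, $M_n$ is $T_\E^nA$.

\begin{lem}\label{vanish}
We have $\Hom_{D(A^e)}(A,K[m])=0$ for $m<d$.
\end{lem}
\begin{proof}
Since $H^*(\E^\vee)$ is finite dimensional, the natural bimodule map $K\to\Hom_k((\E^\vee)^*,\E)$ is a quasi-isomorphism. Moreover, $(\E^\vee)^*=S(\E)\simeq\E[d]$. The tensor-Hom adjunction now gives
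\[\RHom_{A^e}(A,K)\simeq\RHom_A(\E[d],\E)\simeq k[-d]\oplus k[-2d].\qedhere\]
\end{proof}

\begin{lem}\label{nonzero}
We have $\Hom_{D(A^e)}(A,M_n)\neq0$ for all $n\geq0$.
\end{lem}
\begin{proof}
By \eqref{shift}, $K\otimes_AM_n\simeq\E^\vee\otimes_kT_\E^n\E\simeq K[n(1-d)]$. Applying $-\otimes_AM_n$ to \eqref{bimod}, we obtain an exact sequence
\[\Hom_{D(A^e)}(A,K[n(1-d)])\to\Hom_{D(A^e)}(A,M_n)\to\Hom_{D(A^e)}(A,M_{n+1}).\]
The first term vanishes by Lemma \ref{vanish}, because $n(1-d)\leq0<d$. So the second map is injective for every $n$, and $\mathrm{id}_A\neq0$ has nonzero image in each $\Hom_{D(A^e)}(A,M_n)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nonneg}]
Fix $t$. Consider the bimodules $P$ for which there is a constant $C>0$ with
\[\sum_{m\in\ZZ}\dim\Hom_{D(A^e)}(P,M_n[m])\,e^{-mt}\leq C\,\delta'_t(A,T_\E^nA)\qquad\text{for all }n\geq0.\]
They are closed under shifts, cones and direct summands. They include $A^e$, with $C=1$, since both sides are then $\sum_m\dim H^m(M_n)e^{-mt}$. By smoothness, they include $A$. For $P=A$, the left hand side is at least $1$ by Lemma \ref{nonzero}. Hence $\delta'_t(A,T_\E^nA)\geq1/C$ for all $n$, and Theorem \ref{ext} gives $h_t(T_\E)\geq0$.
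\end{proof}

\end{document}
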